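# A string driven by white noise and reflected at a partially elastic wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional wave equation driven by space-time white noise and kept nonnegative by a wall which returns a fraction $c$ of the incoming velocity. For every $c>0$ and every Lipschitz initial state strictly above the wall, we prove that almost surely there is exactly one global solution. Uniqueness holds path by path, and the solution is a causal function of the noise. This is an infinite-dimensional counterpart of the reflected Langevin process of Bertoin and Jacob. The proof uses neither an invariant measure nor an explicit law. It combines a deterministic stability estimate with a bound on the length of causal chains of contacts.

## 1. Introduction

When a body hits an obstacle, Newton's rule reverses its normal velocity and multiplies it by an elasticity coefficient $c$. It has been known since Bressan [6] that this rule need not determine the motion. Even for one particle on a half-line, impacts may accumulate, and a $C^\infty$ force can produce several solutions. See Schatzman [16], and Ballard [3], who recovers uniqueness for analytic data.

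Bertoin [5] for $c=0$, and Jacob [10, 11] for $c>0$, discovered that randomness helps. When the force is a white noise, the motion of the particle is unique in law. Their proofs rest on exact structure: a Skorokhod representation in one case, and in the other the random walk formed by the logarithms of the bounce velocities.

Does noise also make the impact problem well posed for a continuous body? The simplest one is a string above a wall:
$$
\text{(RS)}\qquad \partial_t^2u-\partial_y^2u=f+\xi+\eta,\qquad u\ge0,\qquad u(0,\cdot)=u_0,\quad \partial_tu(0,\cdot)=u_1 .
$$
Here $y\in\mathbb R$, $f$ is a deterministic force and $\xi$ is a space-time white noise. The reaction $\eta$ is a measure carried by $\{u=0\}$, whose size is fixed by Newton's rule. A smooth curved or moving obstacle reduces to this case by changing $f$ and the data.

Without noise, the study of (RS) goes back to Amerio and Prouse [1], and to Citrini [7] for partial elasticity. Schatzman [17] proved existence and uniqueness for $c=1$ and a concave obstacle; see also [4] and the survey [9]. Uniqueness cannot hold for all forces, since the solutions independent of $y$ are those of the particle. With noise, the first order analogue of (RS) was solved by Nualart and Pardoux [13], using a comparison principle that the wave equation lacks. The closest work we know is that of Kim [12], who constructs martingale solutions of a stochastic wave equation with reflection. To our knowledge it addresses neither an impact law nor uniqueness.

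We prove that for every $c>0$, and $u_0>0$, Equation (RS) has almost surely exactly one global solution (Theorem 1). Competing solutions need not be adapted. We also show that the solution is the limit of a splitting scheme, and we find the dimension of its contact set (Theorem 2). The totally inelastic case $c=0$, and the start from rest on the wall, are not covered and remain open here.

The proof follows the path of an error. Crossing one layer of contacts multiplies an error of size $\varepsilon$ by a factor subpolynomial in $1/\varepsilon$. The error can grow again only at a contact in the future of that layer, so we must bound the length of causal chains of contacts. Now, of two nearby causally related contacts, the earlier must have only grazed the wall. Otherwise, since $c>0$, it would have thrown the string away from the later one. We estimate the probability of grazing by conditioning on part of the noise.

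The preliminaries discuss the impact law, define solutions, and state the stability result (Lemma 2), which is proved in the Appendix. Section 3 states the theorems and reduces them to Lemma 3, whose proof occupies Sections 3.1 to 3.4.

## 2. Preliminaries

### 2.1 Informal discussion on the model

We use the characteristic coordinates $t=a+b$, $y=a-b$. The equation becomes $\partial_a\partial_bu=f+\xi+\eta$ on $H=\{a+b\ge0\}$. We normalize the noise so that the variance of $\xi(Q)$ is the area $|Q|$.

**The string without force.** Suppose that $u$ is known on the left and bottom sides of $Q=[a,a']\times[b,b']$. With neither force nor wall, its value at $(s,x)\in Q$ would be $u(s,b)+u(a,x)-u(a,b)$. It would therefore penetrate the wall to the depth
$$
\operatorname{pen}(Q)=\Big(u(a,b)-\min_{[a,a']}u(\cdot,b)-\min_{[b,b']}u(a,\cdot)\Big)^+ .
$$
Adding $(1+c)\operatorname{pen}([a,s]\times[b,x])$ to the free value gives a nonnegative function which obeys Newton's rule wherever the rule makes sense. The unforced impact law is thus $\eta(Q)=(1+c)\operatorname{pen}(Q)$.

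For $c=1$ this is Pitman's transform [15] along each characteristic. Formulas of this kind originate in [4]. Their global version fails [9], and we only use characteristic rectangles. We record an elementary identity: if $g$ is continuous on $J=[b,b']$ and $z\le g(b)$, then
$$
\min_{x\in J}\Big\{g(x)+(1+c)\big(z-\min_{[b,x]}g\big)^+\Big\}=\max\big(z,\min_Jg\big). \tag{2.1}
$$

**The forced string.** White noise makes $u$ only about $1/2$-Hölder, so there is no velocity to reverse. However, the noise gives a small square an impulse of order $|Q|^{1/2}$, whereas near a contact the wall gives it one of order $|Q|^{1/4}$. We therefore require the unforced law to hold up to the size of the noise, within a logarithmic factor. This follows Davie's way of defining solutions of rough equations [8].

**Accumulation of impacts.** The following heuristic is not used in the proofs. Two distant points of one characteristic which are both near the wall move roughly like a Brownian motion reflected obliquely in a wedge. For $c<1$, the criterion of Varadhan and Williams [19] says that this process hits the corner. We thus expect infinitely many alternating impacts in finite time, so the collisions cannot be solved one after the other.

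### 2.2 The model, preliminary study

**Notations.** Fix $c>0$. We assume that $u_0$ is locally Lipschitz and strictly positive, and that $u_1$ and $f$ are locally bounded. Write $p\prec q$ when both coordinates of $p$ are at most those of $q$, and $[p,q]$ for the rectangle between them. Its *incoming boundary* consists of its left and bottom sides. The past of $p$ is $\mathcal P(p)=\{q\in H:q\prec p\}$. From now on we call $a$ the *time* and $b$ the *height*.

The solution without wall is $w=\varphi+\xi(\mathcal P(\cdot))$, where $\varphi$ is deterministic and locally Lipschitz. Its rectangular increment over $Q$ is $\chi(Q)=\xi(Q)+\int_Qf$. A random field $u$ is *causal* if each $u(p)$ is measurable with respect to the noise in $\mathcal P(p)$.

**Definition 1.** A *solution* of (RS) is a continuous function $u\ge0$ on $H$ such that:

- $u=w+\eta(\mathcal P(\cdot))$ for a Radon measure $\eta\ge0$ carried by $\{u=0\}$;
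- for each compact set there is $C$ such that every rectangle $Q$ in this set, of diameter at most $1/C$, satisfies
$$
|\eta(Q)-(1+c)\operatorname{pen}(Q)|\le|Q|^{1/2}\log^C(1/|Q|). \tag{2.2}
$$

By continuity, $\eta$ charges no horizontal or vertical line.

We localize as follows. Fix an integer $A$, let $\mathcal T=H\cap\{a,b\le A\}$, and take $s_0>0$ small. Put $\psi(x)=\sqrt{x\log(2+1/x)}$. Let $\Omega_0$ be the event that $w\ge s_0$ on $\mathcal T\cap\{a+b\le4s_0\}$ and that, throughout $\mathcal T$,
$$
|w(p)-w(q)|\le s_0^{-1}\psi(|p-q|),\qquad |\chi(Q)|\le s_0^{-1}\psi(|Q|).
$$
By the classical moduli of continuity [14], $\mathbb P(\Omega_0)\to1$ as $s_0\to0$. Pathwise statements are made on $\Omega_0$. Constants, including those hidden in $\lesssim$, may depend on $c,A,s_0$ and the data.

For small $\varepsilon>0$ put $\ell=\log(1/\varepsilon)$ and $\omega(Q)=|Q|^{1/2}+\varepsilon^{10}$. We write

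- $\Lambda$ for a quantity of the form $\ell^{C}$,
- $L$ for a quantity of the form $\exp(C(\log\ell)^2)$,

where $C$ may increase from one occurrence to the next. A dyadic number is a power of $2$.

**Definition 2.** An *$\varepsilon$-solution with constant $\Lambda$* is a continuous function $u\ge0$ on $\mathcal T$ of the form $u=w+\eta(\mathcal P(\cdot))+\theta$. Here $\theta\in[0,\varepsilon^{10}]$ is a constant, $\eta\ge0$ is carried by $\{u\le\varepsilon^{10}\}$, and
$$
|\eta(Q)-(1+c)\operatorname{pen}(Q)|\le\Lambda\,\omega(Q)\qquad\text{for all }Q\subset\mathcal T. \tag{2.3}
$$

A point is *$\kappa$-low* if $u\le\kappa$ there, and a *contact* is an $\varepsilon^{10}$-low point. Since $u\ge w$, all points where $u<s_0$ satisfy $a+b>4s_0$. This keeps the rectangles used below inside $\mathcal T$.

For $Q=[a,a']\times J$ with $J=[b,b']$, define
$$
\Delta(Q)=\Big[\min_Ju(a',\cdot)-u(a',b)\Big]-\Big[\min_Ju(a,\cdot)-u(a,b)\Big]-\frac{\eta(Q)}{1+c}.
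$$
This quantity is additive in the time interval.

**Lemma 1.** *Let $u$ be an $\varepsilon$-solution with constant $\Lambda$. In (ii) to (iv), let $Q=[p,q]$.*

(i) *$|u(p)-u(q)|\le\Lambda(|p-q|^{1/2}+\varepsilon^{10})$ for all $p,q$.*

(ii) *$\chi(Q)\le u(p)+u(q)$, and $u\le u(p)+u(q)+\Lambda\omega(Q)$ at the two other corners of $Q$.*

(iii) *$\eta(Q)\lesssim u(q)+\Lambda\omega(Q)$.*

(iv) *$|\Delta(Q)|\le\Lambda\omega(Q)$. This only uses (2.3) inside $Q$. Conversely, this bound for all $Q$, together with the other requirements of Definition 2, implies (2.3).*

*Proof.* The rectangular increment of $u$ is $\chi+\eta$, with $u,\eta\ge0$. This gives (ii). It also gives $u(q)\ge-\operatorname{pen}(Q)+\chi(Q)+\eta(Q)$. By (2.3), $u(q)\ge\frac c{1+c}\eta(Q)-\Lambda\omega(Q)$, which is (iii).

For (i), take a thin vertical or horizontal rectangle reaching the line $a+b=0$. Its penetration depth is at most the oscillation of $w$ on the short side next to that line. Then (2.3) bounds its $\eta$-mass.

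For (iv), put $g=u(a,\cdot)$ and $z=u(a,b)-\min_{[a,a']}u(\cdot,b)$. By (2.3), for $x\in J$,
$$
u(a',x)-u(a',b)=g(x)-g(b)+(1+c)\big(z-\min_{[b,x]}g\big)^++O(\Lambda\omega(Q)).
$$
Minimize over $x$ and use (2.1).

Conversely, let $m(s)=\min_Ju(s,\cdot)$ and $Z(s)=\eta([a,s]\times J)/(1+c)$. Then
$$
m(s)=m(a)+u(s,b)-u(a,b)+Z(s)+O(\Lambda\omega(Q)).
$$
Moreover $m\ge0$, and $Z$ increases only when $m\le\varepsilon^{10}$. Skorokhod's lemma gives $Z(a')=\operatorname{pen}(Q)+O(\Lambda\omega(Q))$. ∎

Part (iii) is where $c>0$ is used: there is little impulse in the near past of a low point.

### 2.3 Regularity and stability

Let $r$ be the dyadic number nearest to $\exp(-(\log\ell)^5)$. A *box* is a dyadic square of side $r$.

A pair $p\prec q$ is a *link of class $(T,X)$*, with $T,X$ dyadic, if $q-p\in[T,2T)\times[X,2X)$. It is $\kappa$-low if both its points are. A *chain with tolerance $\lambda$* is a sequence $q_0\prec\dots\prec q_n$ such that each $Q_j=[q_j,q_{j+1}]$ satisfies
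$$
|Q_j|\ge\varepsilon^2,\qquad u(q_j),\,u(q_{j+1})\le\lambda|Q_j|^{1/2}.
$$
A subsequence of a chain is a chain with the same tolerance.

**Definition 3.** An $\varepsilon$-solution is *regular*, with constant $L_*\ge\exp((\log\ell)^2)$, if the following hold.

**(R1)** Let $q\in\mathcal T$ and $e\in[\varepsilon,\varepsilon^{1/2}]$. Consider the $e^{3/4}$-low points vertically below $q$, or horizontally to its left, at distance in $[e,r]$. Their distances to $q$ lie in $O(\log\ell)$ dyadic scales.

**(R2)** Let $T,X\in[\varepsilon^3,r]$ and $\sqrt{TX}\le\kappa\le e^{(\log\ell)^2}\sqrt{T\wedge X}$. At most $L_*\kappa/\sqrt{TX}$ dyadic $T\times X$ cells contain the lower point of a $\kappa$-low link of class $(T,X)$.

**(R3)** A chain with tolerance $L_*^8$ contained in a box has fewer than $(\log\ell)^5$ links.

**(R4)** Call a box *occupied* if it contains an $\varepsilon^{1/2}$-low point. An increasing sequence of distinct occupied boxes has at most $\ell^{1/2}$ terms.

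**Lemma 2.** *Fix $C$ and let $\varepsilon$ be small. Let $u$ be a regular $\varepsilon$-solution with constants $\ell^C$ and $L_*\le\exp(C(\log\ell)^2)$. Let $\tilde u$ be an $\varepsilon$-solution with constant $L_*$, for which (2.3) is only required inside boxes. Then $|\tilde u-u|\le\varepsilon^{0.9}$ on $\mathcal T$.*

This lemma is deterministic. Its proof is in the Appendix.

## 3. Existence and uniqueness

We approximate the solution by alternating the noise with the exact unforced reflection. For a dyadic step $h$, define recursively, for $x\ge-kh$,
$$
v_k(x)=w(kh,x)+\sum_{j<k}\mu_j((-\infty,x]),\qquad \mu_k((-\infty,x])=(1+c)\max_{-kh\le x'\le x}v_k(x')^- .
$$
Only finitely many terms of the sum are nonzero. Let $\eta^h$ spread each measure $\mu_k$ uniformly over the times $[kh,(k+1)h]$, and set
$$
u^h=w+\eta^h(\mathcal P(\cdot))+\sqrt h\log(1/h).
$$
This field is continuous and causal.

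**Theorem 1.** *Let $c>0$. Almost surely, (RS) has exactly one solution $u$ on $H$. This solution is causal.*

**Theorem 2.** *For every compact $K\subset H$, $\mathbb P(\sup_K|u^h-u|>h^{0.03})\to0$ as $h\to0$. Almost surely, $\{u=0\}$ has Hausdorff dimension at most $1/2$, with equality if $\eta\ne0$.*

Both theorems follow from Lemma 2 and the next statement.

**Lemma 3.** *Put $\varepsilon=h^{1/30}$. On $\Omega_0$, outside an event of probability $O((\log\ell)^{-2})$, the field $u^h$ is a regular $\varepsilon$-solution with constants $\ell^C$ and $\exp(C(\log\ell)^2)$.*

*Proof of Theorems 1 and 2.* Take $h_k=2^{-2^k}$ and $u_k=u^{h_k}$, so that $\log\ell_k\asymp k$. By the Borel–Cantelli lemma, almost surely on $\Omega_0$, the field $u_k$ is regular for all large $k$. Lemma 2 then gives $|u_{k+1}-u_k|\le\varepsilon_k^{0.9}$.

So $u_k$ converges uniformly on $\mathcal T$ to a causal $u\ge0$, with $|u-u_k|\lesssim\varepsilon_k^{0.9}$. The measures converge weakly to a measure $\eta$ carried by $\{u=0\}$, and $u=w+\eta(\mathcal P(\cdot))$.

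Given a small rectangle $Q$, take the first $k$ with $\varepsilon_k^{0.9}\le|Q|^{1/2}$. Then $\ell_k\lesssim\log(1/|Q|)$. Both $\eta(Q)$ and $\operatorname{pen}(Q)$ are Lipschitz functionals of $u$, so (2.3) for $u_k$ yields (2.2) for $u$.

Any solution $\tilde u$ satisfies the assumption of Lemma 2 for all large $k$. Hence $\tilde u=\lim u_k=u$ on $\mathcal T$. Letting $s_0\to0$ and $A\to\infty$ proves Theorem 1. Applying Lemma 2 to $u^h$ and $u$ gives the rate of convergence.

For the dimension, given a small $\sigma$, take the first $k$ with $\varepsilon_k^{0.9}\le\sqrt\sigma$. The zeros of $u$ are $O(\sqrt\sigma)$-low for $u_k$. By Lemma 4 below they meet at most $\sigma^{-1/2-o(1)}$ rows of squares of side $\sigma$. By Lemma 8 they meet at most $\sigma^{-o(1)}$ squares in each row. This gives the upper bound. By Lemma 1(i), a square of side $\sigma$ has $\eta$-mass at most $\sigma^{1/2-o(1)}$. The mass distribution principle gives the lower bound. ∎

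It remains to prove Lemma 3. Lemmas 4 and 6 to 10 have assumptions symmetric in $a$ and $b$, so each also has a *mirror* version.

### 3.1 The scheme obeys the impact law

**Lemma 4.** *Let $u$ be a continuous causal field. Suppose that on an event $\Omega_1\subset\Omega_0$ it is nonnegative and equal to $w+\eta(\mathcal P(\cdot))+\theta$, with $\eta\ge0$ and a constant $\theta\ge0$. Let $\sigma_0$ be small and $\lambda=\log(1/\sigma_0)$.*

*On $\Omega_1$, outside an event of probability $O(\sigma_0)$, the following holds for every dyadic $\sigma\ge\sigma_0$ and every interval $I$ of length $T\ge\sigma$. At most $\lambda^{14}\sqrt{T/\sigma}$ dyadic intervals of length $\sigma$ meet $I$ and contain the time of a $\sqrt\sigma$-low point.*

Replacing $\sigma$ by $\rho^2\sigma$ shows that for $\rho\sqrt\sigma$-low points, $\rho\ge1$, the bound is multiplied by $O(\rho^2)$.

*Proof.* We may assume $T\le s_0$ and $\sqrt\sigma<s_0$. Cut $\mathcal T$ into horizontal strips of height $\lambda^{-10}$. Fix one, with bottom at height $b$, and put $W=w(\cdot,b)$.

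If $(a,x)$ is a $\sqrt\sigma$-low point of the strip and $a-s_0\le a'\le a$, then
$$
w(a,x)-w(a',x)\le u(a,x)-u(a',x)\le\sqrt\sigma .
$$
Therefore
$$
W(a)-W(a')\le\sqrt\sigma+\lambda^{-4}\sqrt{\sigma\vee(a-a')}. \tag{3.1}
$$

Let $\tau_1<\tau_2<\dots$ be the successive times, at least $\sigma$ apart, at which the strip contains such a point. They are stopping times. Given the past, the event $W(\tau_i+\sigma)\le W(\tau_i)-3\sqrt\sigma$ has probability bounded below. So, outside an event of probability $O(\sigma_0)$, it occurs in every run of $\lceil\lambda^2\rceil$ consecutive indices, for all strips and all $\sigma$.

Group the $\tau_i\in I$ into such runs. Let $D$ be the time from the start of a run to the start of the next. Applying (3.1) before and after the drop, we see that $W$ decreases over this time by at least $\sqrt\sigma-2\lambda^{-4}\sqrt D$.

Let $N(\sigma)$ be the count of the lemma for this strip, and $m=\max_\sigma\sqrt\sigma N(\sigma)$. At most $N(\sigma')$ runs have $D\in[\sigma',2\sigma')$, so $\sum\sqrt D\lesssim\lambda m$. Since $W$ oscillates by at most $\lambda\sqrt T$ on $I$,
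$$
\sqrt\sigma N(\sigma)\lesssim\lambda^2\big(\lambda\sqrt T+\lambda^{-3}m\big).
$$
Hence $m\lesssim\lambda^3\sqrt T$. Sum over the strips. ∎

**Lemma 5.** *On $\Omega_0$, outside an event of probability $O(h)$, $u^h$ is an $\varepsilon$-solution with constant $\Lambda$.*

*Proof.* Each reflection makes the profile nonnegative, so $v_k\ge-C\psi(h)$. Thus $\mu_k$ has mass $O(\psi(h))$, and it is carried by $\{v_k\le0\}$. It follows that $u^h\ge0$, that $\eta^h$ is carried by $\Lambda\sqrt h$-low points, and that $u^h$ varies by at most $\Lambda\sqrt h\ll\varepsilon^{10}$ during one step.

Fix $J=[b,b']$, of length $X$. Apply (2.1) with $g=v_k$ and $z=-\max_{x\le b}v_k(x)^-$. It shows that the reflection raises $\min_Jv_k-v_k(b)$ by exactly $\mu_k(J)/(1+c)$. So if $I$ is a single step, or an interval without impulse, only $\chi$ contributes to $\Delta$, and
$$
|\Delta(I\times J)|\le\Lambda\sqrt{|I|(X+\varepsilon^{20})}.
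$$

Now let $I$ be a union of steps, of length $T$. Split it into the steps carrying an impulse and the maximal dyadic intervals carrying none. By Lemma 4, at most $\Lambda\sqrt{T/\sigma}$ pieces have length $\sigma$. Summing over the $O(\ell)$ lengths gives $|\Delta(I\times J)|\le\Lambda\omega(I\times J)$. Rounding a general $I$ costs $\Lambda\sqrt h$. Conclude by Lemma 1(iv). ∎

### 3.2 Low points along a characteristic

In this subsection and the next, $u$ is any continuous causal field which, on an event $\Omega_1\subset\Omega_0$, is an $\varepsilon$-solution with constant $\Lambda$. "With high probability" means on $\Omega_1$, outside an event of probability $O(\ell^{-2})$. We use Lemma 4 with $\sigma_0=\varepsilon^{30}$. Conditional probabilities are computed under $\mathbb P$, without conditioning on $\Omega_1$.

**Lemma 6.** *Let $2\le M\le L$. Put $K=\lceil C_1\log(M\ell)\rceil$ with $C_1$ large, and $T_0=e^{-K^2}$. With high probability, there do not exist $T\in[\varepsilon^4,T_0]$, a time $t$ and heights $y_1<\dots<y_{3K+1}=x$ such that, with $D_i=x-y_i$,*
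$$
T^3\le D_i\le s_0,\qquad y_{i+1}-y_i\ge D_i/M,\qquad u(t,y_i)\le\sqrt{TD_i}\qquad(i\le3K).
$$

*Proof.* At the cost of constant factors, take $T$ dyadic and $t$ on a grid of mesh $T^5$. Enclose $y_i$ in a dyadic interval, which we call a block, of length between $D_i/20M$ and $D_i/10M$. The gap between blocks $i$ and $i+1$ is at least $D_i/2M$. Rounding $x$ to within $T^4$, we see that there are at most $CT^{-9}(C\ell M)^{3K}$ choices for $t$ and the blocks. Fix one.

Group the blocks into $K$ consecutive triples. Consider one triple $B_1<B_2<B_3$. Let $D$ be the order of the distance from $B_1$ to $x$, and let $B$ be the convex hull of $B_1\cup B_2$.

Let $\Lambda$ be a sufficiently large fixed power of $\ell$, and $R=(M\Lambda)^4$. We use the scales $s=T^{1/2}R^{-2j}\ge TR^3$. Their number is $n\gtrsim\log(1/T)/\log R$. For such an $s$, put $t_0=t-s$, $t_1=t-s/R$ and $t_2=t-s/R^2$. Let $F_s$ be the following event.

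- If $[t_0,t_1]\times B$ contains no contact, we require
$$
\Big|\min_{B_2}u(t_1,\cdot)-\min_{B_1}u(t_1,\cdot)\Big|\le\Lambda\sqrt{Ds/R}.
$$
- If it contains one, let $(\tau,y)$ be the first (the lowest, in case of a tie). We require
$$
\inf_{z\in B_3}\frac{\chi([\tau,t_2]\times[y,z])}{\sqrt{z-y}}\le\frac{\Lambda\sqrt s}R .
$$

The configuration in the lemma forces $F_s$. In the first case, Lemma 1(iii) at the low point of $B_3$ gives $\eta([t_1,t]\times B)\le\Lambda\sqrt{Ds/R}$. The noise in this rectangle obeys the same bound. So the difference of the two minima changes by at most this order between $t_1$ and $t$, and at time $t$ it is $O(\sqrt{TD})$.

In the second case, let $z$ be the low point of $B_3$. Lemma 1(ii) gives
$$
\chi([\tau,t]\times[y,z])\lesssim\sqrt{MT(z-y)}\le\sqrt{s(z-y)}/R .
$$
The part of this rectangle after $t_2$ contributes at most $\Lambda\sqrt{s(z-y)}/R$.

Now condition on all the noise below $B_1$ and all the noise before $t_0$. If there is no contact, the difference of the minima equals its value for the evolution without impulse in $B$. That value is the sum of the noise in $[t_0,t_1]\times(\text{gap between }B_1\text{ and }B_2)$, of variance $\gtrsim Ds/M$, and an independent term. So the first alternative has probability $O(\Lambda\sqrt{M/R})=o(1)$.

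If there is a contact, the noise after $\tau$ and above $y$ is fresh. We have $t_2-\tau\ge s/2R$, and $z-y$ varies by a bounded factor on $B_3$. Hence, with conditional probability bounded below, the infimum exceeds $\sqrt{s/R}$, and $F_s$ fails. So $F_s$ has conditional probability at most some constant $p<1$.

The event $F_s$ is determined by the noise before $t_2$ and below the top of $B_3$. Conditioning successively on the scales and on the triples, all these events occur with probability at most $p^{nK}$. For $C_1$ large and $T\le T_0$, this times the number of choices is at most $T$. Sum over dyadic $T\le T_0$. ∎

With $M=2$ and $T=e^{1/2}$, keeping every second dyadic scale, Lemma 6 and its mirror give **(R1)**.

Let $I$ be a dyadic interval of length $T\ge\varepsilon^4$. Its *window* is the union of $I$ and the preceding dyadic interval of the same length. For a height $x$ and $X\ge T$, say that $(I,x,X)$ is *grazed* if there are two $\sqrt{TX}$-low points $p,q$ with
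$$
p\in I\times[x-X,x],\qquad q\in[\max I,\max I+8T]\times[x,x+X].
$$

**Lemma 7.** *There are events $G(I,x,X)$, determined by the noise up to time $\max I$, with two properties. Given the noise before the window of $I$, the event $G(I,x,X)$ has probability at most $L\sqrt X$. With high probability, it occurs for every grazed triple.*

*Proof.* If $L\sqrt X\ge1$, take the sure event. We may thus assume that $\Lambda T\le T_0$, with $T_0$ from Lemma 6 for $M=2$, and that $X\ll s_0$.

Suppose that the triple is grazed. By Lemma 4, the first half of the window contains a dyadic interval $I'=[t_0,t_0']$, of length about $T/\Lambda$, with no contact at any height. Put
$$
B_0=[x-X,x],\qquad B_i=[x-2^iX,\,x-2^{i-1}X]\quad(1\le i<i_0),
$$
where $2^{i_0}X\asymp s_0$. Mark $B_0$, and mark each $B_i$ which contains a contact during $[t_0,\max I]$.

By Lemma 1(ii), a contact at distance $D\ge X$ below $x$ gives a $\Lambda\sqrt{TD}$-low point at the same height and at the time of $q$. By Lemma 6, the marked indices $i_1>\dots>i_m=0$ therefore number $m=O(\log\ell)$.

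Suppose that $i_{j-1}-i_j\ge2$. The unmarked blocks between these two indices form a gap $\Gamma_j$ just below $B_{i_j}$, of length $\asymp2^{i_{j-1}}X$. Let $z_j$ be its bottom, and define
$$
\Phi_j=\min_{(a,y)\in[t_0',\max I]\times B_{i_j}}\Big\{u(t_0,y)+u(a,z_j)-u(t_0,z_j)+\chi([t_0,a]\times[z_j,y])\Big\}.
$$
The expression in braces equals $u(a,y)-\eta([t_0,a]\times[z_j,y])$. The gap carries no impulse. By Lemma 1(iii) at $q$, the impulse in $B_{i_j}$ is at most $\Lambda\sqrt{2^{i_j}XT}$. Moreover, after $t_0'$ this block contains a contact or the point $p$. Hence
$$
|\Phi_j|\le\Lambda\sqrt{2^{i_j}XT}. \tag{3.2}
$$

Let $G$ be the union, over all choices of $I'$ and of $O(\log\ell)$ marked indices, of the events that (3.2) holds for all such $j$. There are at most $L$ choices. Fix one.

Condition on the noise before $t_0$ and the noise below $z_j$. By causality, $\Phi_j$ is the sum of $\xi(I'\times\Gamma_j)$ and an independent term. So (3.2) has conditional probability at most $\Lambda2^{(i_j-i_{j-1})/2}$. When $i_{j-1}-i_j=1$ this bound exceeds $1$, so it may be used for every $j$.

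Each $\Phi_j$ is determined by the noise before $t_0$ and the noise below the top of $B_{i_j}$. The bounds therefore multiply, giving $\Lambda^m2^{-i_0/2}\le L\sqrt X$. ∎

**Lemma 8.** *There is $r_0=1/L$ with the following property. Call $a$ a $\kappa$-corner time for the height $x$ if, at time $a$, both $[x-r_0,x]$ and $[x,x+r_0]$ contain a $\kappa$-low point. With high probability, for all $x$ and all dyadic $\kappa\ge\varepsilon^2$, at most $L$ dyadic intervals of length $\kappa^2$ contain a $\kappa$-corner time.*

*In particular, on any horizontal or vertical line, the $\kappa$-low points lie in at most $L$ such intervals.*

*Proof.* By Lemma 1(i) we may take $x$ on a grid of mesh $\varepsilon^{10}$. Let $L_1\ge\exp((\log\ell)^2)$ be the constant of Lemma 7. Take $R\asymp L_1^{10}$ and $r_0=R^{-2}$. Let $N(\kappa)$ be the count in the lemma, and $N^*=\max_\kappa N(\kappa)$. If $\kappa^2R^2>r_0$, then trivially $N(\kappa)\lesssim R^4$. Assume the opposite.

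For adapted events $E_n$ with conditional probabilities $p_n$, the exponential supermartingale gives
$$
\sum\mathbf 1_{E_n}\le2\sum p_n+100\ell \tag{3.3}
$$
except with probability $\varepsilon^{100}$. We apply this to the events of Lemma 7, separating even and odd intervals so that the windows do not overlap.

Take a maximal sequence of $\kappa$-corner times with a prescribed minimal spacing. Suppose that two consecutive terms are at distance in $[2T,4T)$, with $T\le r_0$ dyadic. Let $I$ be the dyadic interval of length $T$ containing the first. Then $(I,x,r_0\vee\kappa^2/T)$ is grazed. Distinct pairs give distinct intervals $I$.

First work inside an interval of length $\kappa^2R^2$, with spacing $\kappa^2R^{4/3}$. By (3.3), for each $T$ the number of grazed intervals is at most a constant times
$$
\ell+\frac{\kappa^2R^2}{T}\cdot L_1\frac\kappa{\sqrt T}\lesssim L_1 .
$$
So the sequence has $O(\ell L_1)$ terms. By Lemma 4, the interval contains at most $\Lambda L_1R^{2/3}$ of the intervals counted by $N(\kappa)$.

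Next work on the whole time range, with spacing $\kappa^2R^2$. There are $O(R^2)$ pairs at distance more than $r_0$. For any other pair, the window of $I$ starts at a $\Lambda\sqrt T$-corner time, by Lemma 1(i). This condition is known at the start of the window, and it holds for at most $\Lambda N^*$ intervals of length $T$. For each of them the conditional probability in Lemma 7 is $O(L_1/R)$. By (3.3), the sequence has $O(R^2+\Lambda L_1N^*/R)$ terms.

Multiplying the two bounds gives
$$
N^*\lesssim R^4+\Lambda L_1R^{2/3}\big(R^2+\Lambda L_1N^*/R\big).
$$
The coefficient of $N^*$ tends to $0$, so $N^*\lesssim R^4$. ∎

### 3.3 Links and chains

Fix a quantity $\lambda$ of type $L$. The constants $L$ below may depend on it.

**Lemma 9.** *With high probability, the following holds for all dyadic $T,X\in[\varepsilon^3,r_0/10]$ and all $\sqrt{TX}\le\kappa\le\lambda\sqrt{T\wedge X}$. At most $L\kappa/\sqrt{TX}$ dyadic $T\times X$ cells contain the lower point of a $\kappa$-low link of class $(T,X)$.*

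*Proof.* By symmetry assume $T\le X$, and take $\kappa$ dyadic. Consider pairs $(I,x)$, where $I$ is a dyadic interval of length $T/2$ and $x$ is a multiple of $X/2$. Call such a pair a *candidate* if, at the start of the window of $I$, both $[x-2X,x]$ and $[x,x+2X]$ contain a $\Lambda\lambda\sqrt T$-low point.

By the mirror of Lemma 4 and by Lemma 8, with high probability:

(∗) an interval of length $Y\ge X$ contains at most $L\sqrt{Y/X}$ heights of candidates, and each height belongs to at most $L$ candidates.

Given a $\kappa$-low link $p\prec q$, let $I$ contain the time of $p$, and let $x$ lie between the heights of $p$ and $q$. Then $(I,x)$ is a candidate and $(I,x,2\kappa^2/T)$ is grazed. Each candidate arises from $O(1)$ cells.

Keep only the first $L/\sqrt X$ candidates in chronological order. By (∗), with high probability this discards none. Being kept is decided at the start of the window. So by Lemma 7, the expected number of kept candidates for which $G$ occurs is at most
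$$
\frac L{\sqrt X}\cdot\frac{L\kappa}{\sqrt T}.
$$
Conclude by Markov's inequality and a union bound over the $O(\ell^3)$ parameters. ∎

This proves **(R2)** with some $L_*$ of type $L$. The next lemma, with $\lambda=L_*^8$, proves **(R3)**.

**Lemma 10.** *With high probability, every chain with tolerance $\lambda$ contained in a box has $O((\log\ell)^4)$ links.*

*Proof.* A link of class $(T,X)$ in such a chain is $2\lambda\sqrt{TX}$-low. Call it *steep* if $T\le X$ and *flat* if $X\le T$. As in Lemma 9, a steep link yields a candidate for which an event $G$ of conditional probability at most $L\sqrt X$ occurs. We always discard candidates in excess of our bounds on their number, as we did there.

*Step 1: a chain in a box does not contain twenty steep links whose classes $T$ are nonincreasing.* Every second one of these links would give ten events $G$ with disjoint windows. By (∗), the candidates of class $(T,X)$ with height in the range of a given box number at most $L\sqrt{r/X}$. Over all classes, their conditional probabilities sum to at most $L\sqrt r$.

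Conditioning successively from the last window to the first, the expected number of such ten-tuples is at most $(L\sqrt r)^{10}$. Sum over the $O(r^{-2})$ boxes.

*Step 2: for some $M$ of type $L$, the height of each steep link is at least $1/M$ times the total height of the later links.* Suppose otherwise. Let the link have class $(T,X)$, and let the later links have total height in $[X',2X')$, with $X'$ dyadic and $MX/2\le X'\le r$. The last point of the chain is $L\sqrt{rX'}$-low. Put
$$
\kappa'=L\big(\sqrt{rX'}+\sqrt T\big).
$$
By Lemma 1(i) and (ii), the associated candidate $(I,x)$ has an extra property: at the start of its window there is a $\kappa'$-low point in $[x+X',x+3X']$.

We count the candidates with this property. The start of the window is a $\kappa'$-corner time for the multiple $x'$ of $X'$ in $[x,x+X')$. Then:

- there are at most $L/\sqrt{X'}$ possible $x'$, by the mirror of Lemma 4;
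- for each $x'$, the corner times lie in at most $L$ intervals of length about $\kappa'^2$, by Lemma 8;
- during each such interval, the $\kappa'$-low points have heights in at most $L$ intervals of length about $\kappa'^2$, by Lemma 1(i) and Lemma 8 on a vertical line;
- each of these accounts for at most $L(1+\kappa'/\sqrt X)$ candidates, by (∗).

Since $T\le X$, the total is at most
$$
\frac L{\sqrt{X'}}\Big(1+\frac{\kappa'}{\sqrt X}\Big)\le\frac L{\sqrt X}\big(M^{-1/2}+\sqrt r\big).
$$
The extra property is decided at the start of the window. So the expected number of these candidates for which $G$ occurs, summed over $T,X,X'$, is at most $L(M^{-1/2}+\sqrt r)$. This $L$ does not depend on $M$, and we choose $M$ to make the bound at most $\ell^{-2}$.

*Step 3: conclusion.* We may assume that the chain has at most $\ell$ links and, by symmetry, that at least half are steep. Keep the lower points of the steep links and the upper point of the last one. In the new chain, the height of every link is at least $1/M$ times the total height of the later ones.

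Among the flat links of the new chain, the classes $X$ thus have no strictly increasing subsequence longer than $O(\log M)$. By the mirror of Step 1, they have no nonincreasing subsequence of length twenty. By the Erdős–Szekeres theorem there are $O(\log M)$ flat links. They cut the chain into $O(\log M)$ runs of steep links.

In one run, take the link of largest duration $T$, with upper point $q$. By Lemma 1(ii), each earlier point of the run, at distance $D$ below $q$, gives an $L\sqrt{TD}$-low point on the vertical line through $q$. Here $D\gtrsim T$, because the chosen link is steep. These points satisfy the spacing condition of Lemma 6 with $2M$ in place of $M$. Since $LT\le Lr\ll T_0$, that lemma shows that there are $O(\log M)$ of them.

Repeat with the rest of the run. The links chosen in this way have nonincreasing durations, so there are fewer than twenty by Step 1. The chain therefore has $O((\log M)^2)=O((\log\ell)^4)$ links. ∎

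### 3.4 The large scales

For (R4) we apply the preceding lemmas at resolution $r$ instead of $\varepsilon$. This requires an impact law whose constant is a power of $\log(1/r)$, which is much better than Lemma 5.

**Lemma 11.** *With high probability, $u^h$ is an $r$-solution with constant $\log^C(1/r)$.*

*Proof.* Put $\sigma=r^{2000}$, $S=\sqrt\sigma$ and $\gamma=1/50$. Every quantity of type $L$ is $\sigma^{-o(1)}$. Call a dyadic interval of length $\sigma$ *wide* if, at its start, there are two $\Lambda\sqrt\sigma$-low points at distance at least $\sigma^\gamma$. We first show that with high probability
$$
\text{at most }\sigma^{-0.45}\text{ intervals are wide.} \tag{3.4}
$$

By Lemma 4, the $\Lambda\sqrt\sigma$-low points occur in at most $\Lambda S^{-1/2}$ dyadic time intervals of length $S$. By Lemma 1(i) and Lemma 8, in each of them their heights lie in at most $L$ dyadic blocks of length $S$.

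Fix a time interval and two blocks at distance $d\ge\sigma^\gamma/2$. Let $W$ be the value of $w$ at the top of the lower block, and let $\beta$ be the noise accumulated between the blocks. With high probability, up to errors $\Lambda S$, these are independent Brownian motions, with variances at least $s_0$ and $d$ per unit time.

Between two times at which both blocks contain such a low point, each of $W$ and $\beta$ increases by at most $\Lambda S$. For $W$ this follows as in (3.1), and for $\beta$ from Lemma 1(ii). The noise inside the blocks is itself at most $\Lambda S$.

Consider the successive such times at least $\sigma'=\Lambda\sigma^{1-\gamma}$ apart, with $\Lambda$ large. From each of them, with probability bounded below, the normalized increment of the two Brownian motions after time $\sigma'$ is at distance of order $\sqrt{\sigma'}$ from the admissible quadrant. It then avoids that quadrant for a time $S$ with probability $\gtrsim(\sigma'/S)^{1/3}\ge S^{1/3}$. This is Spitzer's estimate [18] for a cone of angle $3\pi/2$; the same exponent appears in [2].

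So, with high probability, there are at most $\ell S^{-1/3}$ such times, for all intervals and all pairs of blocks. The number of wide intervals is therefore at most $LS^{-1/2-1/3}\sigma^{-\gamma}=L\sigma^{-5/12-\gamma}$. This proves (3.4).

Now consider $Q=I\times J$. Rounding $I$ to the grid of mesh $\sigma$ changes $\Delta(Q)$ by at most $\Lambda\sqrt\sigma$. Split $I$ into the intervals $I'$ of length $\sigma$ with a contact in $I'\times J$, and the maximal dyadic intervals with none.

For an interval $I'$ of the first kind, let $J'\subset J$ be the convex hull of the heights which are $\Lambda\sqrt\sigma$-low at its start. It contains the impulse, and the minimizers at both ends of $I'$. Hence $\Delta(I'\times J)-\Delta(I'\times J')$ is the value of $\chi$ on a subrectangle of $I'\times J$.

We bound these terms, and the pieces without contact, as in Lemma 5, now using Lemma 4 with $\sigma_0=\sigma$. They contribute at most $\log^C(1/\sigma)(|Q|^{1/2}+\sqrt\sigma)$. By Lemma 1(iv) and (3.4),
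$$
\sum_{I'}|\Delta(I'\times J')|\le\Lambda\sigma^{\gamma/2}+\Lambda\sigma^{0.05}\le r^{10}.
$$
The converse part of Lemma 1(iv) concludes. ∎

*End of the proof of Lemma 3.* Only (R4) remains. By Lemma 11 we may apply Lemmas 8 and 9 with $r$ in place of $\varepsilon$. They fail with probability $O(\log^{-2}(1/r))=O((\log\ell)^{-10})$. Their constants are now of type
$$
L'=\exp\big(C(\log\log(1/r))^2\big)=\ell^{o(1)}.
$$

By Lemma 1(i) and Lemma 8, each row and each column of boxes contains at most $L'$ occupied boxes. From an increasing sequence of $n$ occupied boxes we can thus extract $n/L'$ boxes whose two indices both increase by at least $2$ at each step.

Their $\varepsilon^{1/2}$-low points form successive links of classes $T,X\ge r$, and each link is $\sqrt{TX}$-low. At most $L'$ of these links have a side longer than $1/L'$. Links of one class start in distinct cells, so by Lemma 9 the others number at most $L'$. Hence $n\le L'\le\ell^{1/2}$. ∎

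## Appendix. Proof of Lemma 2

Put $\delta=\tilde u-u$. Its rectangular increment over $Q$ is $\tilde\eta(Q)-\eta(Q)$. We write $\tilde\Delta$ for the quantity $\Delta$ associated with $\tilde u$.

### Step 1: one layer

*Let $P=[a_0,a_1]\times J$, with $J=[b_0,b_1]$, lie in a box, and let $e\in[\varepsilon,\varepsilon^{1/2}]$. Suppose that $|\delta|\le e$ on the incoming boundary of $P$ and on $P\cap\{u\wedge\tilde u\le4e\}$. Then $|\delta|\le L_*^3e$ on $P$.*

It suffices to treat the upper right corner. Cut $[a_0,a_1]$ into intervals of length $\tau=(e/\Lambda)^2$, with $\Lambda$ such that $u$ varies by at most $e$ over a distance $\tau$. Let $I_1<I_2<\dots$ be those intervals in which $u$ or $\tilde u$ has a contact with height in $J$, and let $\alpha_k=\min I_k$. Put
$$
m=\min_Ju,\qquad\tilde m=\min_J\tilde u,\qquad Z(a)=\frac{(\tilde\eta-\eta)([a_0,a]\times J)}{1+c}.
$$

At the height of a contact in $I_k$, we have $u\le3e$ and $\tilde u\le4e$ throughout $I_k$. So $|\tilde m-m|\le e$ at time $\alpha_k$, and the minimizers for both fields are $5e$-low for $u$. By (2.3), $\eta(I_k\times J)\lesssim e$ and $\tilde\eta(I_k\times J)\lesssim L_*e$.

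Let $J_k\subset J$ be the convex hull of the heights which are $5e$-low for $u$ at time $\alpha_k$ or $\alpha_{k+1}$. The rectangle $R_k=[\alpha_k,\alpha_{k+1}]\times J_k$ carries all the impulse of both fields in $[\alpha_k,\alpha_{k+1}]\times J$. It also contains their minimizers at both ends. Hence the quantities
$$
Y_k=(\tilde m-m)(\alpha_k)-\delta(\alpha_k,b_0)-Z(\alpha_k)
$$
satisfy $Y_{k+1}-Y_k=\tilde\Delta(R_k)-\Delta(R_k)$, because the noise below $J_k$ cancels.

Put $\omega_k^2=(\alpha_{k+1}-\alpha_k)(|J_k|\vee\tau)$. Lemma 1(iv) bounds the increment of $Y$ by $O(L_*\omega_k)$. Bounding each of its terms separately gives $O(L_*e)$. Summing, we get
$$
|Z(a_1)|\lesssim L_*e+L_*\sum_k(\omega_k\wedge e). \tag{A.1}
$$

The function $x\mapsto u(\alpha_{k+1},x)-u(\alpha_k,x)$ oscillates on $J_k$ by at most $\Lambda(e+\omega_k)$. It is at least $-3e$ at one point and at most $3e$ at another. So the four corners of $R_k$ are $\Lambda(e+\omega_k)$-low.

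After lengthening $J_k$ to $\tau$ if necessary, each $R_k$ gives a $\Lambda(e+\sqrt{TX})$-low link of some class $(T,X)$. Links of one class start in distinct cells. By (R2), each class contributes at most
$$
L_*\Lambda\,\frac{e+\sqrt{TX}}{\sqrt{TX}}\,\big(\sqrt{TX}\wedge e\big)\lesssim L_*\Lambda e
$$
to the sum in (A.1). There are $O(\ell^2)$ classes, and the claim follows.

### Step 2: one box

*Let $P$ be a rectangle in a box, and $n=\lceil(\log\ell)^5\rceil$. If $|\delta|\le e_0$ on the incoming boundary of $P$, with $e_0\in[\varepsilon,\varepsilon^{0.9}]$, then $|\delta|\le L_*^{4n+3}e_0$ on $P$.*

Put $e_j=L_*^{4j}e_0$. Call a point of $P$ *$j$-bad* if $u\wedge\tilde u\le4e_j$ and $|\delta|\ge e_j$ there. All pasts are taken within $P$. By Step 1, a point with no $j$-bad point in its past has $|\delta|\le L_*^3e_j$. By continuity, the same bound holds on the past of a minimal $j$-bad point.

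Let $q$ be a minimal $(j+1)$-bad point, with $j<n$. Then $q$, and all $j$-bad points in its past, are $2L_*^7e_j$-low. We claim that some $j$-bad point $p\prec q$ has $|[p,q]|\ge e_j^2$.

Suppose not. Then each $j$-bad point in the past of $q$ is of the form $q-(T,X)$ with $TX<e_j^2$. By Lemma 1(ii), the points $q-(0,X)$ and $q-(T,0)$ are $e_j^{3/4}$-low. By (R1), the values $X\ge e_j$ and $T\ge e_j$ which occur lie in $O(\log\ell)$ dyadic scales.

So these bad points lie in a union $U$ of $O(\log\ell)$ rectangles, each with upper right corner $q$ and area at most $2e_j^2$. We choose the rectangles so that the bad points avoid their left and bottom sides. On the incoming boundary of $U\cap P$ we then have $|\delta|\le L_*^3e_j$.

Cut $U\cap P$ into $O(\log\ell)$ columns of area at most $2e_j^2$, and cross them from left to right. By (2.3), each column multiplies the bound on $|\delta|$ by a constant and adds $O(L_*e_j)$. Hence $|\delta(q)|\le\Lambda L_*^3e_j<e_{j+1}$, a contradiction.

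We may replace $p$ by a minimal $j$-bad point in its past, and repeat. If the conclusion of Step 2 failed, there would be an $n$-bad point. We would obtain a chain with $n$ links and tolerance $2L_*^7$, contrary to (R3).

### Step 3: the triangle

Suppose that $|\delta|$ reaches $\varepsilon^{0.9}$, and let $p$ be a point where it does so with $a+b$ minimal. In $\mathcal P(p)$, only occupied boxes carry impulse, for either field.

Define the rank of an occupied box as the length of the longest increasing sequence of distinct occupied boxes ending at it. Let $E_k$ be the maximum of $\varepsilon$ and of $|\delta|$ on the parts in $\mathcal P(p)$ of the boxes of rank at most $k$.

On the incoming boundary of a box of rank $k+1$, the function $\delta$ is, up to $\varepsilon^{10}$, a sum of $O(r^{-2})$ rectangular increments within boxes of rank at most $k$. By Step 2,
$$
E_{k+1}\le Cr^{-2}L_*^{4n+3}E_k\le e^{(\log\ell)^8}E_k .
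$$
By (R4) the ranks are at most $\ell^{1/2}$. Therefore
$$
|\delta(p)|\lesssim r^{-2}\varepsilon\exp\big(\ell^{1/2}(\log\ell)^8\big)=\varepsilon^{1-o(1)},
$$
which contradicts the choice of $p$. ∎
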